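# Broadband dielectric response of a facilitated glass former: a master curve for the excess wing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Between the α-peak and the loss minimum, the spectra of glycerol and propylene carbonate are commonly fitted by sums of power laws. We derive the response in this range for the three-dimensional East model of dynamic facilitation. Up to a factor polynomial in the inverse temperature, the modulus of the susceptibility and the band-averaged loss follow the curve $\exp[-\sqrt{6\ln2\,\ln\omega\tau}\,]$. The proof covers all frequencies from the α-relaxation rate $1/\tau$ to the microscopic rate. The curve has no adjustable shape parameter.

## 1. Introduction

The spectra of Lunkenheimer, Schneider, Brand and Loidl [1] cover 18 decades of frequency for glycerol and propylene carbonate (PC). Mode coupling theory accounted for their GHz–THz minimum. The much longer interval between the α-peak and the minimum was fitted by two power laws and a constant loss, and the origin of the second power law, the excess wing, was left open.

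The wing has been described by empirical scaling and fit functions [2,3] and has been attributed to a secondary relaxation [4]. Simulations connect it with dynamic heterogeneity and facilitation [5]. The accompanying trap model [6] takes its shape from an assumed distribution of energies.

The East model [7] contains no such distribution, and simulations of its three-dimensional version nevertheless show a wing [8]. The closest rigorous work is that of Chleboun, Faggionato and Martinelli [9]. In dimension $d$ and at excitation density $2^{-\theta}$, they obtain the inverse spectral gap $2^{\theta^2/2d+O(\theta^{3/2})}$. They also find that an excitation acts over a diagonal distance $2^n\le2^{\theta/d}$ in time $2^{n\theta-dn^2/2+O(\theta\log\theta)}$. These formulas suggest the form of our result. They do not determine the spectrum, however, and their errors span a diverging number of decades.

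Here we determine the spectrum relative to the exact α-relaxation time, with bounds that do not require that time to be calculated.

## 2. Results and discussion

Each site of $\mathbb Z^d$, $d\ge2$, carries a dipole and is independently excited with probability $q=(1+e^{E/k_BT})^{-1}$. A site $x$ is *facilitated* if some $x-e_i$ is excited. Each site has a Poisson clock of rate one, and a ring at a facilitated site is *legal*. At a legal ring the site is reset to be excited with probability $q$, and its dipole takes a uniformly random direction.

The normalized equilibrium polarization correlation is $1-F(t)$, where $F(t)$ is the probability of a legal ring at the origin by time $t$. Let $\mathcal L$ be the generator of the excitations, $c_0$ the indicator that the origin is facilitated, and $H=-\mathcal L+c_0$. Reversibility gives a probability measure $\mu$ with

$$1-F(t)=\langle1,e^{-tH}1\rangle=\int e^{-\gamma t}\mu(d\gamma),\qquad
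\frac{\varepsilon^*(\omega)-\varepsilon_\infty}{\Delta\varepsilon}=\int\frac{\gamma\,\mu(d\gamma)}{\gamma+i\omega}.$$

Define $\tau$ by $F(\tau)=1/2$, and put

$$\theta=\log_2(1/q),\qquad \Phi(z)=\exp\left[-\sqrt{2d\ln2\,\ln z}\right].$$

**Theorem.** *There is $C=C(d)$ such that, for all sufficiently small $q$ and all $1\le t\le\tau$,*

$$\theta^{-C}\,\Phi(\tau/t)\le F(t)\le\theta^{C}\,\Phi(\tau/t).\tag{1}$$

Over this interval $\Phi$ falls by a factor exponential in $\theta$, whereas the uncertainty is a power of $\theta$.

**Corollary.** *For $1/\tau\le\omega\le1$,*

$$|\varepsilon^*(\omega)-\varepsilon_\infty|=\Delta\varepsilon\;\theta^{O(1)}\,\Phi(\omega\tau).\tag{2}$$

*The same estimate holds for $\varepsilon''$ averaged in $\ln\omega$ over any band in this range across which $\sqrt{\ln\omega\tau}$ changes by $C'\ln\theta$. Here $C'$ is a sufficiently large constant.*

*Proof.* The kernel $(x+x^2)/(1+x^2)$ is within constant factors of $1-e^{-x}$. This gives (2) and the upper bound on $\varepsilon''$. Since $xe^{-x}\le x/(1+x^2)$,

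$$F(t_2)-F(t_1)\le\int_{t_1}^{t_2}\frac{\varepsilon''(1/t)}{\Delta\varepsilon}\,d\ln t .$$

At the ends of the band, (1) gives $F(t_2)\ge2F(t_1)$. Its logarithmic width is at most $\ln\tau\le\theta^2$, as shown below. ∎

For $d=3$, the local exponent of $\Phi$ at $x$ decades above $1/\tau$ is $b=0.672/\sqrt x$:

| $x$ | 2 | 3 | 5 | 8 | 12 |
|---|---|---|---|---|---|
| $b$ | 0.48 | 0.39 | 0.30 | 0.24 | 0.19 |

This agrees with three features reported in [1]. The shape is independent of the material parameter $E$, in line with the similar wings of glycerol and PC. Two to three decades above the peak, $b$ is well below the Cole–Davidson exponents 0.63 and 0.80. In a fixed frequency window, $b$ decreases on cooling. The last table entries are also close to the wing exponents of about 0.2 found near $T_g$ [3]. This comparison is only indicative, because the constants in the proof are far too large to give error bars at experimental temperatures.

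We now prove the theorem. To a convex region we assign two times: one that suffices to relax it, and one during which it can be kept free of excitations. If these times are far apart, one of them can be improved on a slightly larger region (Lemma 7). This prevents errors from accumulating over the length scales. The bisection paths we use go back to [10], and the pruning in Lemma 5 adapts [9,11].

**Notation.** From now on logarithms are binary, $\kappa=\log\theta$ and $\rho=q/(1-q)$. Constants depend only on $d$, and $q$ is small. A configuration is identified with its set of excitations. The *height* of $x$ is $\sum_ix_i$, and "lower" means of strictly smaller height. A site is *visited* during a time interval if it is excited at some moment of it. The *free process*, with law $P_\zeta$, starts from a finite set $\zeta$ and no other excitations.

A *body* is a compact convex set $Q=-Q$ containing $[-2\theta,2\theta]^d$. It defines a norm $\|\cdot\|_Q$, and each of its translates contains $\asymp\operatorname{vol}Q$ lattice sites. Its *depth* is $s(Q)=-\log(q\operatorname{vol}Q)$. We put $Q_0=[-\theta^2,\theta^2]^d$.

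**Times that suffice for relaxation.** For a finite class $\mathcal C$ of configurations, let

$$\mathcal E_{\mathcal C}(g)=\sum_{\zeta\in\mathcal C}\ \sum_{z\in\zeta\text{ facilitated}}\rho^{|\zeta|}\,[g(\zeta)-g(\zeta\setminus z)]^2 .$$

Let $S$ be a set whose lattice points lie in $\mathbb Z_{\ge0}^d\setminus\{0\}$. We call $S$ *$T$-open with region $\mathcal R$ and cap $N$* if, for all $g$,

$$\sum_{x\in S\cap\mathbb Z^d}\rho^2[g(\{0,x\})-g(\{0\})]^2\le T\,\mathcal E_{\mathcal C}(g),\tag{3}$$

where $\mathcal C=\{\zeta:0\in\zeta\subset\mathcal R\cap\mathbb Z^d_{\ge0},\ |\zeta|\le N\}$.

A body $Q\supset Q_0$ is a *$T$-open body* if some $a+Q$ with $\|a\|_Q\le3$ is $T$-open with region $10Q$ and cap $\theta^3\log\operatorname{vol}Q$. All caps below are at most $\theta^5$.

Additional excitations never make a move illegal. Apply (3) to $\zeta\mapsto g((b+\zeta)\cup W)$ and sum over any family of pairs $(b,W)$ with $b\notin W$ and $|W|\le k$. This gives

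$$\sum_{b,W}\sum_{x\in S}\rho^{|W|+2}[g(W\cup\{b,b+x\})-g(W\cup\{b\})]^2\le\theta^{C(k+1)}\,T\,\mathcal E_{\mathcal C'}(g).\tag{4}$$

Here $\mathcal C'$ is any class containing all the unions $\chi=(b+\zeta)\cup W$. Indeed, $\rho^{|W|+|\zeta|}\le\rho^{|\chi|}$, and each $\chi$ arises in at most $|\chi|(2|\chi|+1)^k$ ways.

**Lemma 1.** *Let $Q$ be a $T$-open body of depth $s\ge\kappa$, and let $C\le j\le(s+\kappa)/d$. There is a $T'$-open body $Q'$ with $2^jQ\subset Q'\subset2^{j+4}Q$ and*

$$\log T'\le\log T+sj-dj^2/2+O(s+\kappa j).$$

*Proof. (a) Sums.* Let $S_1,S_2$ be $T$-open. Suppose every lattice point $x\in S_3$ has at least $m$ representations $x=b+x'$ by lattice points $b\in S_1$, $x'\in S_2$. Average over the paths

$$\{0\}\to\{0,b\}\to\{0,b,x\}\to\{0,x\}.$$

Apply Cauchy–Schwarz, then (3) to the first step and (4) to the other two. It follows that $S_3$ is open with time

$$\theta^C\,T\,(1+\rho|S_2\cap\mathbb Z^d|)/(\rho m).$$

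The cap grows by one. In any norm, the radius of the region grows by at most twice the radius of $S_1\cup S_2$.

*(b) Segments.* Let $b+B$ and $b'+B$ be open, where $B$ is a body. Take $k\le\theta$ with $2^k\ge2\|b-b'\|_B$ and $dk\le s(B)+\kappa+C$. For $0\le i\le k$ and $0\le l\le2^i$ put

$$S_{i,l}=lb+(2^i-l)b'+2^i(1-i/2k)B.$$

Write $l=l_1+l_2$ with $l_1,l_2\le2^i$. Each lattice point of $S_{i+1,l}$ is a sum of points of $S_{i,l_1}$ and $S_{i,l_2}$, with the first summand free to range over a translate of $2^iB/2k$. By (a), step $i$ multiplies the time by at most $\theta^C2^{s(B)-di}$. The $2^k+1$ sets $S_{k,l}$ cover $2^k([b,b']+B/4)$. That set is therefore open, at a further cost $2^k+1$.

*(c) Dilation.* By (a), $2a+Q/2$ is open with time $\theta^C2^sT$. Apply (b) with $B=Q/2$, $b=a$, $b'=2a$ and $k=j+3$. The resulting set is $a'+Q'$, where

$$a'=3\cdot2^{k-1}a,\qquad Q'=2^k([-a/2,a/2]+Q/8).$$

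Thus $\|a'\|_{Q'}\le3$. Since $S_{i,l}\subset2^{i-k+2}Q'$, the region lies in $CQ+8Q'\subset10Q'$. The cap grows by less than $\theta^3$ while the volume at least doubles. Summing the costs proves the time bound. ∎

The next lemma turns an unexpectedly long move of the actual dynamics into a larger open body.

**Lemma 2.** *Let $Q$ be a $T$-open body of depth $s\ge C\log r+\kappa$. Let $6\le\|v\|_Q\le r$, $u\le T$ and $k\le\theta$. Let $\mathcal A$ be the event that the free process stays in $rQ$ with at most $\theta^3$ excitations up to time $u$, and at time $u$ has at most $k$ excitations, one of them in $v+Q/4$. Suppose*

$$p=\sum_{\zeta\subset Q/4,\ |\zeta|\le k}\rho^{|\zeta|}P_\zeta(\mathcal A)>0.$$

*With $j=\lceil\log r\rceil$, there is a $T'$-open body $Q'\supset2^jQ$ with $\operatorname{vol}Q'\asymp\|v\|_Q\operatorname{vol}(2^jQ)$ and*

$$\log T'\le\log T+sj+\log(1/p)+O(s+\kappa j+\kappa k).$$

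*Proof.* Translate the process by a lattice point nearest to $a$. Let $P(\zeta,\zeta')$ be the probability of $\mathcal A$ with final state $\zeta'$. For a site $c\in2a+v+Q/4$, use the path

$$\{0\}\to\{0\}\cup\zeta\to\{0\}\cup\zeta'\to\{0,c\}\cup\zeta'\to\{0,c\}\cup\zeta\to\{0,c\}.$$

The first and last arrows change the points of $\zeta\subset a+Q$ one at a time. The middle arrow creates $c$ from a point $x\in\zeta'$ with $c-x\in a+Q$. Apply Cauchy–Schwarz to the at most $2k+3$ steps, and sum over $c,\zeta,\zeta'$ with weights $\rho^{2+|\zeta|}P(\zeta,\zeta')$.

Each point absent from a step contributes, when summed, a factor at most $C2^{-s}\le1$. Thus (4) bounds the first and last arrows. It also bounds the middle arrow, because reversibility gives $\sum_\zeta\rho^{|\zeta|}P(\zeta,\zeta')\le\rho^{|\zeta'|}$.

For the two remaining arrows, suppress all moves that violate the spatial restriction or the cap $\theta^3$. The resulting finite reversible chain has transition probabilities at least $P$. The spectral theorem gives

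$$\sum_{\zeta,\zeta'}\rho^{|\zeta|}P(\zeta,\zeta')[h(\zeta)-h(\zeta')]^2\le2u\,\mathcal E(h).$$

Use $h=g(\cdot\cup W)$ with $W=\{0\}$ or $\{0,c\}$, and count unions as in (4). Altogether, $2a+v+Q/4$ is open with time $\theta^{Ck}T/p$ and region $(r+C)Q$.

Now apply step (b) with $B=Q/4$, $b=a$, $b'=2a+v$ and $j+C$ levels. This gives an open translate of a body that contains $2^jQ$ and has the asserted volume. Its center and region are bounded by constants in its own norm. Step (c), with a bounded number of levels, restores the bounds 3 and 10. The cap again grows by less than $\theta^3$. ∎

**Lemma 3.** *Let $Q$ be a $T$-open body with $q\operatorname{vol}Q=O(1)$. Then $F(\theta^CT)\ge c\,2^{-s(Q)}$ if $s(Q)\ge0$, and $F(\theta^CT)>1/2$ if $a+Q$ contains at least $3/q$ sites.*

*Proof.* Let $f=e^{-tH}1$. This function takes values in $[0,1]$ and depends only on sites lower than the origin. Let $A$ be the event that $-(a+Q)$ contains an excitation and $14Q\setminus\{0\}$ contains at most $k$.

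Fix the configuration outside $14Q$. Apply (4) to $g(\chi)=1_{\{0\in\chi\}}f(\chi)$, keeping only the terms with $b+x=0$. Normalizing the weights and averaging over the exterior gives

$$\mathbb E[1_Af^2]\le T_1\langle f,Hf\rangle,\qquad T_1=\theta^{Ck}T.$$

Also $\langle f,Hf\rangle=\int\gamma e^{-2\gamma t}d\mu\le F(t)/t$. Since $1-F(t)=\mathbb Ef$,

$$\mathbb P(A)\le F(t)+\sqrt{\mathbb P(A)\,T_1F(t)/t}.$$

Hence $F(100T_1)\ge0.9\,\mathbb P(A)$. Take $k=1$ for the first assertion and a large constant $k$ for the second. ∎

**Times that do not suffice.** A *half-space process* lives on the sites above some height $h$. It starts in equilibrium and is driven by a prescribed history on layer $h$. Given all lower layers, the sites of a layer evolve independently, each being excited with probability $q$ at every time. The process is therefore in equilibrium at every fixed time. Moreover, $m$ distinct sites are excited at $m$ specified times with probability $q^m$.

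A set is *undriven* if the prescribed history has no excitation in it. A body $Q$ is *$t$-confining* if the following holds for every half-space process and every $y$ with $y+2Q$ undriven: the probability that $y+Q$ is visited during $[0,t]$ is at most $\theta2^{-s(Q)}$. Conditioning the stationary process on a sufficiently low layer then gives

$$F(t)\le\theta\,2^{-s(Q)}.\tag{5}$$

We shall use the following covering criterion.

$(*)$ Suppose that, whenever $y+B$ is undriven, $y+B/2$ is visited by time $t$ with probability $O(2^{-s(B)})$. Then every body $Q'\supset B$ is $t$-confining.

To see this, cover a translate of $Q'$ by $O(\operatorname{vol}Q'/\operatorname{vol}B)$ translates of $B/2$ centered in it.

**Lemma 4.** *Let $Q$ be $t$-confining, of depth $s\ge(4d+4)\kappa$, and let $n\le\theta^2$. Suppose $y+5nQ$ is undriven. The probability that it is initially empty and yet $y+Q$ is visited by time $t$ is at most $2^{-ns/2}$.*

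*Proof.* Put $r_i=4(n-i)+1$ for $0\le i\le n$. Reveal entire histories layer by layer, abandoning the exploration if an initial excitation is found in $y+r_0Q$.

Let $h_i$ be the first height at which $y+r_iQ$ is visited. A visited site that was not initially excited has a visited lower neighbor. So $y+(r_i-1)Q$ is not visited at heights up to $h_i$. Above $h_i$ we have a new half-space process. Covering $y+r_{i+1}Q$ by $Cn^d$ translates of $Q$, we see that it is visited with conditional probability at most $Cn^d\theta2^{-s}\le2^{-s/2}$.

The same bound applies to the first step, from layer $h$ to $y+r_1Q$. Multiplying the $n$ bounds proves the lemma. ∎

Let $Y$ be the set of sites in an undriven ball of the norm $\|\cdot\|_Q$. Call a time interval of length $t$ *$n$-regular* if both of the following hold:

- $Y$ contains at most $n$ excitations at each end of the interval.
- Every visited site farther than $7n$ from $Y^c$ is within $6n$ of an excitation present at the start.

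For a ball of radius $r\ge1$, Lemma 4 gives

$$\mathbb P(\text{not regular})\le2(q|Y|)^n/n!+Cr^d2^{-ns/2}.\tag{6}$$

In a regular interval, a connected set of visited sites farther than $7n$ from $Y^c$ has diameter at most $13n^2$, since $n$ balls of radius $6n$ cover it.

**Lemma 5.** *Fix a norm and a finite set of sites $Y$. Let $\eta_0=\emptyset,\eta_1,\dots$ be subsets of $Y$ with at most $n$ points each. Suppose that each site of $\eta_k\triangle\eta_{k+1}$ is within $R$ of $Y^c$ or of a lower site of $\eta_k\cap\eta_{k+1}$. Suppose also that one of the sets contains a site farther than $n2^mR$ from $Y^c$.*

*Then there are $k$, a site $w\in Y$, and $m$ distinct sites of $\eta_k\cup\eta_{k+1}$ such that the $i$-th lies within $2^{i+1}R$ of $w$.*

*Proof.* Put $L=2^mR$. List the pairs $(u,v)$ with $v\in Y$, $\|u-v\|\le L$, and $u$ either outside $Y$ or lower than $v$. Order them by nondecreasing length. To *prune* a configuration, go through the list and delete $v$ whenever $u$ is present. Exterior sites always count as present.

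The configuration with the distant site has a survivor. Otherwise, following the deleting sites would reach $Y^c$ in at most $n$ steps of length at most $L$. Hence two consecutive configurations give different results. Prune these two simultaneously, and call a site present in exactly one of them a *discrepancy*.

A *ladder* is a set built from two points at distance at most $R$ by successively adding points, each within the current diameter of the current set. We maintain the following invariant:

- Each discrepancy $x$ has an *anchor* $y$, present in both configurations, which is exterior or lower than $x$.
- Some ladder contains $x$ and $y$. All its points, except possibly $y$, belong to $\eta_k\cup\eta_{k+1}$.

The invariant holds initially by hypothesis. The pair $(y,x)$ cannot yet have been processed, so it is at least as long as the current pair $(u,v)$. Only the state of $v$ can change at this step, and there are two cases to check.

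Suppose $u$ is present in both configurations. Then $v$ is removed from both. Each discrepancy anchored at $v$ takes the anchor $u$, which is added to its ladder.

Suppose $u$ is a discrepancy with anchor $y'$, and $v$ is present in both. Then $v$ becomes a discrepancy. It takes the anchor $y'$ and the ladder of $u$, extended by $v$. Each $x$ anchored at $v$ also takes the anchor $y'$. If the ladder of $x$ has the larger diameter, extend it by $u$ and then $y'$. Otherwise extend the ladder of $u$ by $v$ and then $x$.

No other case creates a discrepancy or removes an anchor.

A final discrepancy is farther than $L$ from its anchor. The diameter of its ladder at most doubles at each addition, so it passes $R,2R,\dots,2^mR$ at $m+1$ distinct additions. At most one added point is exterior. The others give the required sites, with $w$ a starting point in $Y$. ∎

**Lemma 6.** *There is $C_1$ with the following property. If $Q$ is $t$-confining of depth $s$ and $C_1\kappa\le j\le s/d$, then every body $Q'\supset2^jQ$ is $t'$-confining for*

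$$\log t'=\log t+sj-dj^2/2-C_1\kappa s.$$

*Proof.* We verify $(*)$ with $Y=y+2^jQ$. This ball is initially empty except with probability $O(2^{dj-s})$. Divide time into intervals of length $t$ and put $n=\lfloor\theta^2\rfloor$. By (6), all $\lceil t'/t\rceil\le2^{\theta^2}$ intervals are $n$-regular except with probability $2^{-s}$.

From a site that changes during an interval, follow facilitating sites downward. Stop at a site that remains excited throughout the interval, or on coming within $7n$ of $Y^c$. By regularity, the snapshots satisfy the first hypothesis of Lemma 5 with $R=30n^2$.

If $y+2^{j-1}Q$ is visited, some snapshot contains an excitation farther than $2^{j-2}$ from $Y^c$. Lemma 5 then applies with $m=j-O(\kappa)$. For a given pair of snapshots, locate $w$ within a translate of $Q$ and sum over the $m$ sites. The probability is at most

$$C2^{dj}\prod_{i=1}^m\left(C\,2^{di-s}R^d\right)\le2^{-sj+dj^2/2+O(\kappa s)}.$$

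For large $C_1$, the sum over the at most $t'/t$ pairs is at most $2^{-s}$. ∎

**Comparison of the two times.** For a body that is both $T$-open and $t$-confining, put

$$U=\log T+\frac{s^2}{2d},\qquad V=\log t+\frac{s^2}{2d},\qquad\Psi=2U-V-\log\tau .$$

Let $s\ge K\kappa$, where $K$ is a large constant to be fixed last. Then

$$U\ge\log\tau-C\kappa s,\qquad V\le\log\tau+C\kappa s.\tag{7}$$

For the first inequality, enlarge the body by Lemma 1 until the second part of Lemma 3 applies. For the other, use Lemma 6 to reach a depth between $\kappa+2$ and $\kappa+2+d$, and apply (5). It follows that

$$\Psi\le2\log(T/t)+C\kappa s.\tag{8}$$

The body $Q_0$ has depth $\theta-O(\kappa)$. It is 1-confining, because each site is visited by time one with probability at most $2q$. It is also $2^{O(\kappa\theta)}$-open, with $a=(2\theta^2,\dots,2\theta^2)$. Indeed, recursive bisection along an oriented lattice path reaches each site of $a+Q_0$ in $\theta^{O(1)}$ moves, using $O(\kappa)$ excitations at a time. In particular, (7) gives

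$$\log\tau=\theta^2/2d+O(\kappa\theta)\le\theta^2.$$

**Lemma 7.** *Put*

$$G=\lceil(C_1+4)\kappa\rceil,\qquad D_m=50G\,(100d)^{100-m}\quad(0\le m\le100),\qquad J=D_0+G.$$

*Let $Q$ be a $T$-open, $t$-confining body of depth $s\ge K\kappa$. There is a body $Q'\supset2Q$ of depth $s-O(\kappa)$, with opening and confining times for which $\Psi'\le\Psi+O(\kappa s)$. If $T\ge t\,2^{s(J+G)}$, it can be chosen so that*

$$\Psi'\le\Psi-\kappa s.$$

*The implied constants do not depend on $K$.*

*Proof.* All ratios of lengths in this proof are $2^{O(\kappa)}$. For large $K$, all depths therefore exceed $0.9s$, and every error $O(s+\kappa^2)$ is at most $\kappa s$.

Let $j\ge G$ and $\xi\ge0$ be $O(\kappa)$. A body $Q'\supset2^jQ$ with volume $\asymp2^\xi\operatorname{vol}(2^jQ)$ satisfies

$$\frac{s(Q')^2}{2d}=\frac{s^2}{2d}-sj-\frac{s\xi}d+O(s+\kappa^2),\qquad Q'\text{ is }t2^{s(j-G)}\text{-confining}.\tag{9}$$

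The second statement is Lemma 6. Lemma 1 with $j=G$ now proves the first assertion.

Assume $T\ge t2^{s(J+G)}$. For $0\le i\le2G$, put

$$j_i=J-44G+22i,\qquad u_i=t\,2^{s(j_i+i-G)}\le T.$$

We try to prove inductively that every body containing $2^{j_i}Q$ is $u_i$-confining. For $i=0$ this is (9).

Suppose it holds for some $i<2G$, and write $B=2^{j_i}Q$ and $u=u_i$. Put $\ell_m=J-D_m$. For $0\le m<100$, define the escape weight

$$e_m=\sum_{\zeta\subset800\cdot2^{\ell_m}Q,\ |\zeta|\le100}\rho^{|\zeta|}\,P_\zeta\left(\text{a site outside }2^{\ell_{m+1}}Q\text{ is visited by time }u\right).$$

*Case 1: all $e_m\le2^{-100s}$.* We show that the induction continues.

Let $Y=y+2^{22}B$ be undriven, and divide time into intervals of length $u$. Choose $2^{O(\kappa)}$ lattice centers such that each site of $Y$ is within $Q$-distance one of a center. Call an interval *good* if it is 100-regular for $B$ and no subset of its starting configuration realizes an escape counted in some $e_m$, translated to one of these centers. Here free processes use the clocks and resets of the actual process.

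By (6) and a union bound, an interval fails to be good with probability at most $2^{-39s}$. There are $\lceil2^{23s}\rceil$ intervals up to time $u_{i+1}$. Except with probability $O(q|Y|)$, all are good and $Y$ is initially empty.

Put $Y'=y+3\cdot2^{20}B$. In a good interval, the connected components of the visited set that meet $Y'$ stay away from $Y^c$. No other excitation is ever adjacent to them. They therefore evolve as the free process from their at most 100 initial excitations.

Join two of these excitations at level $m$ if their $Q$-distance is at most $4\cdot2^{\ell_m}$. There are 101 levels, so two consecutive levels $m,m+1$ have the same clusters. Each cluster has diameter at most $400\cdot2^{\ell_m}$, and different clusters are more than $4\cdot2^{\ell_{m+1}}$ apart. No cluster escapes, so they evolve separately.

A lowest excitation of a cluster never changes, and it is lower than every site that the cluster changes. Hence the snapshots in $Y'$ satisfy the first hypothesis of Lemma 5 with $R=2^{1-6G}$ in the norm of $B$. The conclusion of that lemma is impossible with $m=201$, because two snapshots contain at most 200 sites.

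Every excitation of a snapshot in $Y'$ is therefore within $100\cdot2^{201}R\le1$ of the complement of $Y'$. By regularity, $y+2^{21}B$ is never visited. Criterion $(*)$ completes the induction step.

If Case 1 holds for every $i<2G$, take $Q'$ from Lemma 1 with $j=J$. It is $u_{2G}$-confining. By (9),

$$U'\le U+\kappa s,\qquad V'\ge V+(G-\kappa)s.$$

Since $G\ge4\kappa$, we obtain $\Psi'\le\Psi-\kappa s$.

*Case 2: at some stage, $e_m>2^{-100s}$.* We use the escapes to improve the opening time.

Write $D=D_{m+1}$, $n=8D$ and $Y=20nB$, and consider the stationary process. With probability at least $e_m/2$, its initial configuration in $Y$ is a set $\zeta$ counted in $e_m$ whose free process escapes.

By (9), the smaller body $B_f=2^{\ell_{m+1}-G}Q$ is confining for the time $t_f=t2^{s(\ell_{m+1}-2G)}$. At most $2^{2sD}$ intervals of this length cover $[0,u]$. We discard the outcomes in which any of the following occurs:

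- $[0,u]$ is not $n$-regular for $B$.
- One of the short intervals is not $n$-regular for $B_f$.
- $Y$ contains more than $\theta^3$ excitations at some time up to $u$.

By (6), the first two events have total probability at most $2^{-sD}$. Counting rings bounds the third by $(1+u|Y|)2^{-s\theta^3/2}$. This is negligible, because (5) gives $u<\tau\le2^{\theta^2}$. Probability at least $e_m/4$ remains.

On the remaining event, every visited site in $13nB$ lies in $7nB$. The process there is thus the free process from $\zeta$. By regularity of the short intervals, some snapshot contains one of its excitations outside $2^{\ell_{m+1}-1}Q$.

Take an open body $Q^*$ from Lemma 1 with $j=\ell_m+12$, with opening time at least $T$. Then $\zeta\subset Q^*/4$. Choose the most probable combination of a snapshot and one of $2^{O(\kappa)}$ cells $v+Q^*/4$ containing the distant excitation. Lemma 2 applies to $Q^*$ with $k=n$, $r=\theta2^J$ and

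$$p\ge2^{-3sD},\qquad \xi:=\log\|v\|_{Q^*}\ge D_m-D-18\ge50dD.$$

It gives an open body $Q'\supset2^jQ$, for some $G\le j=O(\kappa)$, with volume $\asymp2^\xi\operatorname{vol}(2^jQ)$ and

$$\log T'\le\log T+sj+3sD+O(s+\kappa^2).$$

By (9), $U'\le U-0.9\,s\xi/d$ and $V'\ge V-1.1\,s\xi/d$. Hence $\Psi'\le\Psi-0.7\,s\xi/d\le\Psi-\kappa s$. ∎

**Proof of the theorem.** Start from $Q_0$ and apply Lemma 7 as long as the depth is at least $K\kappa$. We claim that $\Psi\le C_2\kappa s$ throughout, where $C_2$ does not depend on $K$.

For $Q_0$ this follows from (8). If $T<t2^{s(J+G)}$, then (8) and the first assertion of Lemma 7 prove it for the next body, provided $C_2$ is large. Otherwise $\Psi$ falls by at least $\kappa s$, while $C_2\kappa s$ falls by only $O(C_2\kappa^2)$. Choosing $K$ large completes the induction.

Together with (7), the claim shows that both $U$ and $V$ equal $\log\tau+O(\kappa s)$. By (5) and Lemma 3, every depth $s\ge K\kappa$ in the sequence satisfies

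$$F\left(\tau\,2^{-s^2/2d-C\kappa s}\right)\le\theta2^{-s},\qquad
F\left(\tau\,2^{-s^2/2d+C\kappa s}\right)\ge c\,2^{-s}.\tag{10}$$

These depths run from $\theta-O(\kappa)$ down to $O(\kappa)$, with gaps $O(\kappa)$.

Now let $1\le t\le\tau$ and put $\sigma=\sqrt{2d\log(\tau/t)}$. Then $\Phi(\tau/t)=2^{-\sigma}$ and $\sigma\le\theta+O(\kappa)$.

For the upper bound, use the largest depth $s\le\sigma-dC\kappa$ in (10). If there is none, then $\sigma=O(\kappa)$ and $F\le1$ suffices.

For the lower bound, use the smallest depth $s\ge\sigma+2dC\kappa$. If there is none, then $\sigma\ge\theta-O(\kappa)$ and $F(t)\ge F(1)\ge cq$ suffices. The last inequality follows by requiring that $-e_1$ start excited and not ring, while the origin rings.

Thus $F(t)=2^{-\sigma+O(\kappa)}$, which is (1). ∎

## 3. Conclusions

For the East model in every dimension $d\ge2$, we have proved that the dielectric response above the α-relaxation rate obeys a temperature-independent master curve, up to powers of the inverse temperature. In three dimensions the curve is $\exp[-\sqrt{6\ln2\,\ln\omega\tau}\,]$. Its slope decreases continuously. Within the model, the flank of the α-peak, the excess wing and the nearly constant loss, which were separate fit terms in [1], are therefore parts of one process.

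The result has three limitations. The lower bound on $\varepsilon''$ concerns band averages, so it permits the fine structure seen in simulations [8]. The model contains no vibrations or dipolar interactions and does not describe the loss minimum or the boson peak. Finally, no new data have been analyzed, and a secondary relaxation in the real liquids [4] is not excluded. A direct test is to plot $\ln^2(\Delta\varepsilon/|\varepsilon^*-\varepsilon_\infty|)$ against $\ln\omega\tau$, where the model predicts the asymptotic slope $6\ln2$ for both glycerol and PC.

## References

1. P. Lunkenheimer, U. Schneider, R. Brand and A. Loidl, arXiv:cond-mat/9812257 (1998).
2. P. K. Dixon, L. Wu, S. R. Nagel, B. D. Williams and J. P. Carini, *Phys. Rev. Lett.* **65**, 1108 (1990).
3. T. Blochowicz, C. Tschirwitz, S. Benkhof and E. A. Rössler, *J. Chem. Phys.* **118**, 7544 (2003).
4. U. Schneider, R. Brand, P. Lunkenheimer and A. Loidl, *Phys. Rev. Lett.* **84**, 5560 (2000).
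5. B. Guiselin, C. Scalliet and L. Berthier, *Nature Phys.* **18**, 468 (2022).
6. C. Scalliet, B. Guiselin and L. Berthier, *J. Chem. Phys.* **155**, 064505 (2021).
7. J. Jäckle and S. Eisinger, *Z. Phys. B* **84**, 115 (1991).
8. L. Berthier and J. P. Garrahan, *J. Phys. Chem. B* **109**, 3578 (2005).
9. P. Chleboun, A. Faggionato and F. Martinelli, *Ann. Probab.* **44**, 1817 (2016).
10. P. Sollich and M. R. Evans, *Phys. Rev. Lett.* **83**, 3238 (1999); D. Aldous and P. Diaconis, *J. Stat. Phys.* **107**, 945 (2002).
11. P. Chleboun, A. Faggionato and F. Martinelli, *Commun. Math. Phys.* **328**, 955 (2014).
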